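# Discrete breathers for Lennard-Jones chains: nonexistence at all amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chains with Lennard-Jones, Morse, Born–Mayer or Hertz forces between nearest neighbors are shown to have no discrete breathers with frequency above the phonon spectrum. The masses are arbitrary. The amplitude need not be small, and bonds may stretch beyond the range where the potential is convex. The same result is obtained for the stress-free monatomic Lennard-Jones chain in which every pair of particles interacts. The main tool is a nonlinear version of Wirtinger's inequality. Frequencies below the top of the spectrum are not covered.

## 1. Introduction

The motion of a chain with masses $m_n$ and nearest-neighbor potential $V$ is governed by

$$m_n\ddot x_n=f(x_{n+1}-x_n)-f(x_n-x_{n-1}),\qquad n\in\mathbb Z,\tag{1.1}$$

where $f=V'$ and $\inf_n m_n>0$. Fix a bond length $a$ with $k=f'(a)>0$, and set $r_n=x_{n+1}-x_n-a$. The linearized equation is $\ddot r=-\Omega r$, with

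$$(\Omega y)_n=\frac{k}{m_{n+1}}(y_n-y_{n+1})+\frac{k}{m_n}(y_n-y_{n-1}).\tag{1.2}$$

The top of the phonon spectrum is $\omega_*=\|\Omega\|^{1/2}$, where the norm is taken on $\ell^2(\mathbb Z)$.

A *breather* is a non-constant solution of some period $T$, with $r_n\to0$ uniformly in time as $|n|\to\infty$. Its frequency is $\omega=2\pi/T$. For equal masses the phonon spectrum is $[0,\omega_*]$, so the usual non-resonance condition on a breather reads $\omega>\omega_*$. The question addressed here is whether the standard interatomic potentials admit such solutions.

Breathers above the spectrum were first found, by approximate methods, for hard quartic potentials [3,4]. A variational existence proof for hard convex potentials is given in [7], and a survey can be found in [12]. For the Toda, Born–Mayer, Lennard-Jones and Morse potentials, the approximate and numerical study of Kiselev, Bickham and Sievers [5] found localized modes in the gap of a diatomic chain, but none above the spectrum.

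Rigorous support for this observation comes from center manifold theory. For equal masses and $\omega$ slightly above $\omega_*$, James [8] proved that small breathers exist if $f'f'''>2(f'')^2$ at $a$, and that they do not exist if the opposite strict inequality holds. Diatomic chains are treated in [10]. This local criterion does not decide the question. For $f(x)=x+cx^2+x^3$ with $\sqrt3/2<|c|<\sqrt3$, it excludes small breathers, yet large ones exist [7,11].

Apart from the integrable Toda chain, the only nonexistence result for arbitrary amplitudes that we know of is due to James, Kevrekidis and Cuevas [13]. It concerns uncompressed chains with purely repulsive forces, where a force with zero time average has to vanish. That argument does not apply if the force has an attractive part, or if the chain is compressed.

Our results rest on a global condition on the normalized force

$$G(r)=k^{-1}\bigl[f(a+r)-f(a)\bigr].$$

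Let $f$ be of class $C^1$ on an open interval $I$ containing $a$. We assume that there is a real number $\alpha$ such that

$$rG(r)>0,\qquad \frac{r}{G(r)}\ge1+\alpha r,\qquad\text{whenever } r\ne0,\ a+r\in I.\tag{1.3}$$

The force need not be monotone. Time averages over a period are denoted by $\langle\cdot\rangle$. By (1.1), the mean force $\langle f(x_{n+1}-x_n)\rangle$ of a periodic solution does not depend on $n$. For a breather it equals $f(a)$.

**Theorem 1.1.** *Assume (1.3). Let $x$ be a periodic solution of (1.1) with bond lengths in $I$ and mean force $f(a)$. If $\alpha=0$, assume also that the forces are bounded uniformly in $n$. If $\omega>\omega_*$, then $r\equiv0$. For equal masses, there is no breather with $\omega=\omega_*$ either.*

*The condition (1.3) holds for each row of Table 1, at every $a\in I$ with $f'(a)>0$ and $f(a)\le0$.*

| potential | $V(x)$ | $I$ |
|---|---|---|
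| Lennard-Jones, inverse power | $bx^{-q}-cx^{-p}$, $\ q>p>0$ | $(0,\infty)$ |
| Morse, Toda, Born–Mayer | $be^{-2\beta x}-ce^{-\beta x}$ | $\mathbb R$ |
| Born–Mayer–Coulomb, Buckingham | $be^{-\beta x}-cx^{-p}$, $\ c,p>0$ | $(x_0,\infty)$ |
| Hertz | $\max(-x,0)^{p+1}$, $\ p>1$ | $\mathbb R$ |

Table 1. Here $b,\beta>0$ and $c\ge0$. In the third row, $x_0>0$ is the point of strongest repulsion.

The inequality $f(a)\le0$ says that the chain is stress-free or compressed. Theorem 1.1 makes no decay assumption for $\omega>\omega_*$, so it also excludes spatially extended oscillations.

Our second result concerns the Lennard-Jones chain without truncation,

$$\ddot x_n=\sum_{j\ge1}\bigl[f(x_{n+j}-x_n)-f(x_n-x_{n-j})\bigr],\qquad f(x)=\lambda x^{-7}-x^{-13},\qquad\lambda=\frac{\zeta(12)}{\zeta(6)}.\tag{1.4}$$

Every monatomic 12–6 chain takes this form in suitable units. The value of $\lambda$ makes $a=1$ the stress-free spacing, since $\sum_j jf(j)=0$. The top of the phonon spectrum is given by

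$$\omega_*^2=4C,\qquad C=\sum_{j\ \mathrm{odd}}f'(j);$$

see Remark 1 in Section 6.

**Theorem 1.2.** *Let $x$ be a periodic solution of (1.4) with $\inf_{n,t}(x_{n+1}-x_n)>0$ and $\sum_n\langle r_n^2\rangle<\infty$. If $\omega\ge\omega_*$, then $r\equiv0$.*

Both proofs start by integrating the equation of motion over time, and use the constancy of the mean force as in [13]. For a globally Lipschitz force, Wirtinger's inequality would then bound $\omega$ in terms of the Lipschitz constant; this is the argument of [2] for Yorke's bound on periods [1]. Here that bound is of no use, since a compressed bond can be arbitrarily stiff. We apply Wirtinger's inequality in a different time variable for each bond. This replaces the Lipschitz constant by the stiffness $k$ at equilibrium.

### 1.1. Scope of the results

For smooth $f$, the condition (1.3) implies $f'f'''\le\frac32(f'')^2$ at $a$. So it is stronger than the local condition in [8], and we do not claim that it is necessary.

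We say nothing about frequencies $\omega<\omega_*$. For equal masses, a breather with such a frequency would be embedded in the phonon spectrum. For diatomic chains, breathers do exist in the spectral gap [10].

## 2. A nonlinear Wirtinger inequality

Given a real number $\alpha$, define

$$\Phi(g)=\frac{g^2}{1-\alpha g},\qquad \alpha g<1.\tag{2.1}$$

If $g$ is a continuous $T$-periodic function with $\langle g\rangle=0$, then its *primitive* will always mean the antiderivative with mean zero.

**Proposition 2.1.** *Let $g$ be continuous and $T$-periodic, with $\langle g\rangle=0$ and $\alpha g<1$. Then its primitive $P$ satisfies*

$$\omega^2\langle P^2\rangle\le\langle\Phi(g)\rangle,\qquad\omega=2\pi/T.\tag{2.2}$$

**Proof.** The function $s(t)=t-\alpha P(t)$ is a $C^1$ diffeomorphism of $\mathbb R$, and $s(t+T)=s(t)+T$. So $Q(s(t))=P(t)$ defines a $T$-periodic function $Q$ of class $C^1$. Since $P\dot P$ and $P^2\dot P$ are derivatives of periodic functions,

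$$\int_0^TQ\,ds=\int_0^TP\,dt=0,\qquad\int_0^TQ^2\,ds=\int_0^TP^2\,dt.$$

Furthermore,

$$\int_0^T(Q')^2\,ds=\int_0^T\frac{\dot P^2}{1-\alpha\dot P}\,dt.$$

Now (2.2) is the classical Wirtinger inequality for $Q$. **QED**

Equality holds if $Q$ is a first harmonic. In this case, the relation between $s$ and $t$ is Kepler's equation.

The link with (1.3) is the following. Multiplying the second inequality in (1.3) by the positive number $G/r$ gives $1-\alpha G\ge G/r$. Hence

$$\alpha G(r)<1,\qquad \Phi(G(r))\le rG(r).\tag{2.3}$$

## 3. Forces with negative Schwarzian derivative

Where $f'>0$, the function $w=(f')^{-1/2}$ is convex if and only if the Schwarzian derivative of $f$ is nonpositive. It is known that such a function $f$ can be compared with its osculating Möbius map; see [9] for a use of this fact in delay equations. We need a quantitative version.

**Proposition 3.1.** *Assume that $rG(r)>0$ for $r\neq0$, and that $J=\{x\in I:f'(x)>0\}$ is an interval on which $f$ is of class $C^3$. Assume also that $w''\ge\nu^2w$ on $J$, for some $\nu\ge0$. Then, with $\alpha=-f''(a)/(2k)$,*

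$$\frac r{G(r)}\ge\alpha r+\nu r\coth(\nu r),\qquad r\ne0,\ a+r\in I.\tag{3.1}$$

*For $\nu=0$ the last term is read as $1$. In particular, (1.3) holds.*

**Proof.** For $a+r\in J$ define $y(r)=\sqrt k\,G(r)\,w(a+r)$. Since $G'w^2$ is constant, we have $y''=(w''/w)\,y$. In addition, $y(0)=0$ and $y'(0)=1$. By Sturm comparison, $|y(r)|\ge\nu^{-1}\sinh(\nu|r|)$. Thus

$$\Bigl(\frac1G\Bigr)'=-\frac1{y^2}\ge-\frac{\nu^2}{\sinh^2(\nu r)}.$$

Outside $J$ the left hand side is nonnegative, so the same lower bound holds there. This shows that $1/G-\nu\coth(\nu r)$ is nondecreasing on each side of the origin. Its limit at the origin is $\alpha$. So it is at least $\alpha$ for $r>0$ and at most $\alpha$ for $r<0$. Multiplication by $r$ yields (3.1). **QED**

This proposition applies with $\nu=0$ to each row of Table 1.

In the first row, $w$ is a positive multiple of $x^{q/2+1}(1-c'x^{q-p})^{-1/2}$, with $c'\ge0$. This is a series in powers $x^s$, $s>1$, with nonnegative coefficients, so it is convex.

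In the second and third rows, $f'$ is an exponential times $1-u$, where $u$ is convex. So $J$ is an interval, $\log f'$ is concave on $J$, and $w$ is convex. In the fourth row, $w$ is a positive multiple of $|x|^{(1-p)/2}$ on $J=(-\infty,0)$.

In all four rows, $J$ and $I$ have the same left endpoint. To the right of $J$, we have $f>0\ge f(a)$ in the first three rows, and $f=0>f(a)$ in the fourth. Thus $rG(r)>0$ for $r\ne0$.

## 4. Nearest-neighbor chains

**Proof of Theorem 1.1.** The claim about Table 1 was verified in Section 3.

By assumption, $G(r_n)$ has mean zero. Denote its primitive by $P_n$, and set $y_n=\langle P_n^2\rangle^{1/2}$. The sequence $y$ is bounded. For $\alpha=0$ this follows from the bound on the forces. For $\alpha\neq0$, the function $\alpha G(r_n)$ has mean zero and is less than $1$, so $\langle|G(r_n)|\rangle\le2/|\alpha|$. This gives

$$y_n\le T/|\alpha|.\tag{4.1}$$

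Integrating (1.1) yields $m_n\dot x_n=k(P_n-P_{n-1})$. There is no constant of integration, since both sides have mean zero. Consequently $\dot r=-\Omega P$. By Proposition 2.1, the inequality (2.3), and an integration by parts,

$$\omega^2y_n^2\le\langle r_nG(r_n)\rangle=-\langle\dot r_nP_n\rangle=\langle P_n(\Omega P)_n\rangle.$$

Let $\Omega_+$ be the matrix whose entries are the absolute values of those of $\Omega$. The Cauchy–Schwarz inequality now implies

$$\omega^2y_n\le(\Omega_+y)_n.\tag{4.2}$$

The matrices $\Omega_+$ and $\Omega$ are conjugate via multiplication by $(-1)^n$, so $\|\Omega_+\|=\omega_*^2$. We iterate (4.2), and use that $(\Omega_+^Ny)_n$ involves only $2N+1$ components of $y$. The result is

$$y_n\le(\omega_*/\omega)^{2N}\sqrt{2N+1}\,\sup_iy_i.$$

If $\omega>\omega_*$, then taking $N\to\infty$ shows that $y=0$. So $G(r_n)\equiv0$, and thus $r_n\equiv0$, for all $n$.

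For equal masses and $\omega=\omega_*$, the inequality (4.2) reads $2y_n\le y_{n+1}+y_{n-1}$. In the case of a breather, the convex nonnegative sequence $y$ tends to zero at both ends. So again $y=0$. **QED**

Since (4.2) is local in $n$, it also applies to a half-infinite chain that is driven at its end. For periodic solutions of such chains under weak driving, see [6].

**Corollary 4.1.** *Assume (1.3) with $\alpha\ne0$, and let all masses equal $m$. Let $(x_n)_{n\ge0}$ be $T$-periodic and continuous, with bond lengths in $I$ and mean force $f(a)$. Suppose that (1.1) holds for $n\ge1$, and that $\omega>\omega_*$. Define $\varrho\in(0,1)$ by $\varrho+\varrho^{-1}=m\omega^2/k-2$. Then, regardless of the driver $x_0$,*

$$\langle\dot x_n^2\rangle^{1/2}\le\frac{2kT}{m|\alpha|}\,\varrho^{\,n-1},\qquad n\ge1.$$

**Proof.** The sequence $v_n=y_n-\varrho^ny_0$ is bounded and vanishes at $n=0$. By (4.2), it satisfies $(\varrho+\varrho^{-1})v_n\le v_{n+1}+v_{n-1}$ for $n\ge1$. Since $\varrho+\varrho^{-1}>2$, its supremum is zero. The claim follows from (4.1) and the identity $m\dot x_n=k(P_n-P_{n-1})$. **QED**

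## 5. The chain with all pair interactions

From now on, $f$ is the function in (1.4), with $a=1$ and $I=(0,\infty)$. We set $k=f'(1)$, $\alpha=-f''(1)/(2k)$, and $\gamma=k-C$. The following elementary bounds will be used:

$$\begin{gathered}0.9831<\lambda<0.9832,\qquad 6.117<k<6.118,\qquad 0<\gamma<0.0011,\qquad 6.116<C<6.118,\\ 0<\alpha<10.38,\qquad\max f<0.217,\qquad\sum_{j\ge2}j^{-6}<0.01735,\qquad\sum_{j\ge3}j^{-6}<0.00172.\end{gathered}\tag{5.1}$$

The total force across the $n$-th bond is

$$\sigma_n=\sum_{j\ge1}\ \sum_{i=n-j+1}^{n}f(x_{i+j}-x_i),\tag{5.2}$$

and (1.4) becomes $\ddot x_n=\sigma_n-\sigma_{n-1}$.

Let $x$ be as in Theorem 1.2. The bond lengths are bounded away from zero, $f'(x)=O(x^{-8})$ at infinity, and $\sigma=0$ when $r=0$. So the $\ell^2$ norm of $\sigma(t)$ is bounded by a constant times that of $r(t)$. The mean $\langle\sigma_n\rangle$ is therefore square-summable in $n$. It is also independent of $n$, and hence zero.

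Our first step is an a priori bound on the bond lengths.

**Proposition 5.1.** *Under the assumptions of Theorem 1.2, with $\omega\ge\omega_*$, we have $-0.11\le r_n(t)\le0.21$ for all $n$ and $t$.*

**Proof.** Let $\rho_n=1+r_n$ and $M=\sup_n\langle\rho_n^{-7}\rangle$. By convexity, $\langle(x_{i+j}-x_i)^{-7}\rangle\le j^{-7}M$. So the attractive terms in (5.2) have total mean at most $\lambda\zeta(6)M=\zeta(12)M$. They balance the repulsive terms, one of which is $\rho_n^{-13}$. By Jensen's inequality,

$$\langle\rho_n^{-7}\rangle^{13/7}\le\langle\rho_n^{-13}\rangle\le\zeta(12)M.$$

This implies $M\le\zeta(12)^{7/6}<1.001$, and $\langle\rho_n\rangle\ge M^{-1/7}>0.999$.

Next, write $\sigma_n=0.217+u_n-v_n$, where $u_n$ is the sum of the attractive terms with $j\ge2$. Both $u_n$ and $v_n$ are nonnegative, and

$$\langle u_n\rangle<0.0171,\qquad\langle v_n\rangle=0.217+\langle u_n\rangle<0.2341.$$

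Consider the convolution operator

$$(Kg)(t)=\frac1T\int_0^T\Gamma\bigl(\omega(t-t')\bigr)g(t')\,dt',\qquad\Gamma(s)=2\sum_{l\ge1}\frac{\cos ls}{l^2}.$$

Integrating $\ddot r_n=\sigma_{n+1}-2\sigma_n+\sigma_{n-1}$ twice gives

$$r_n-\langle r_n\rangle=\omega^{-2}K(2\sigma_n-\sigma_{n+1}-\sigma_{n-1}).$$

The operator $K$ annihilates constants, and the range of $\Gamma$ is $[-\pi^2/6,\pi^2/3]$. So the values $K\sigma_n(t)=Ku_n(t)-Kv_n(t)$, for all $n$ and $t$, lie in a single interval of length $0.2512\,\pi^2/2$. Since $\omega^2\ge4C$, we obtain

$$|r_n-\langle r_n\rangle|\le\frac{0.2512\,\pi^2}{4C}<0.102.$$

In particular, $\rho_n>0.89$. As $f$ is positive on $[1.003,\infty)$, all terms in (5.2) with $j\ge2$ are positive. Thus $\langle f(\rho_n)\rangle<0$, and $\rho_n$ takes a value below $1.003$. It follows that $\rho_n<1.003+0.204<1.21$. **QED**

The inequality (2.3) has no bond-by-bond analogue for the forces (5.2). We replace it by an inequality for the entire chain, in which time plays no role.

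**Lemma 5.2.** *Let $r\in\ell^2(\mathbb Z)$, with $-0.11\le r_n\le0.21$ for all $n$. Let $\tau_n=\sigma_n/C$, where $\sigma$ is given by (5.2) for the configuration with bond lengths $1+r_n$. Then $\alpha\tau_n<\frac12$ for all $n$, and*

$$\sum_n\bigl[r_n\tau_n-\Phi(\tau_n)\bigr]\ge\frac17\sum_nr_n^4.\tag{5.3}$$

The proof is postponed to Section 6.

**Proof of Theorem 1.2.** By Proposition 5.1, Lemma 5.2 applies to $r(t)$ for almost every $t$, and $\alpha\tau_n(t)<1$ for all $t$ by continuity. Let $P_n$ be the primitive of $\tau_n$. As in Section 4, we have $\dot r_n=C(P_{n+1}-2P_n+P_{n-1})$. Integration by parts, summation by parts, and Proposition 2.1 yield

$$\sum_n\langle r_n\tau_n\rangle=C\sum_n\bigl\langle(P_{n+1}-P_n)^2\bigr\rangle\le\omega^2\sum_n\langle P_n^2\rangle\le\sum_n\langle\Phi(\tau_n)\rangle.$$

All sums converge absolutely, because $r$ and $\tau$ are square-summable in the mean, and $0\le\Phi(\tau_n)\le2\tau_n^2$. Comparison with the time average of (5.3) shows that $r\equiv0$. **QED**

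## 6. Estimates

This section contains the proof of Lemma 5.2. Norms and inner products are those of $\ell^2(\mathbb Z)$, and functions act on sequences componentwise. Besides (5.1), we use the following values, rounded in the last digit:

$$\begin{gathered}0.89^{-7}=2.26084,\qquad0.89^{-13}=4.54915,\qquad f(1)=-0.01681,\qquad f(1.21)=0.17500,\\ f(1.78)=0.016811,\qquad f(2)=0.007559,\qquad f(2.42)=0.002012.\end{gathered}\tag{6.1}$$

The function $f$ is concave on $(0,1.21]$ and convex on $[1.23,\infty)$, and $f'''<0$ on $[1.33,\infty)$.

Write $\tau=G(r)+z$. The definition (2.1) gives the identity

$$r_n\tau_n-\Phi(\tau_n)=S(r_n)-z_nr_n-z_ne(r_n)-\frac{z_n^2}{(1-\alpha G(r_n))^2(1-\alpha\tau_n)},\tag{6.2}$$

where

$$S(r)=rG(r)-\Phi(G(r)),\qquad e(r)=\Phi'(G(r))-2r.$$

By (5.1) and (6.1), we have $\alpha G<0.4$ and

$$\sigma_n\le0.217+0.01735\,\lambda\,(0.89)^{-7}<0.256.$$

Thus $\alpha\tau_n<0.44$, which is the first claim in the lemma. Furthermore, the denominator in (6.2) exceeds $\frac15$.

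### 6.1. Nearest neighbors

We first bound $e$ and $r^2$ in terms of $S$. Here $r$ denotes a nonzero number in $[-0.11,0.21]$.

The function $w=(f')^{-1/2}$ is a multiple of $x^7(1-b)^{-1/2}$, with $b=7\lambda x^6/13$. Setting $u=b/(1-b)$, one finds that $x^2w''/w=42+57u+27u^2$. Since $u\ge b$, this gives

$$w''/w\ge42x^{-2}+30x^4\ge70,$$

by the inequality between the arithmetic and geometric means. Define $h$, $H$ and $\theta$ by

$$h=\frac r{G(r)}=1+\alpha r+H,\qquad\theta=\frac H{1+H}.$$

Proposition 3.1 with $\nu^2=70$, and the bound $s\coth s\ge1+s^2/3-s^4/45$, imply that

$$H\ge18r^2.$$

Since $f$ is concave on the relevant interval, $h$ is increasing. So $h\le1$ for $r<0$. For $r>0$, evaluation at $r=0.21$ gives $h<7$.

A short computation shows that

$$S=\frac{\theta r^2}h,\qquad e=e_2-e_1,\qquad e_1=2\theta r,\qquad e_2=\alpha(1-\theta)^2r^2.$$

Consequently,

$$\frac{e_1^2}S\le4h,\qquad\frac{e_2^2}S=\frac{\alpha^2r^2}H(1-\theta)^3h\le6(1-\theta)h,\qquad\frac{r^4}S=h\Bigl(r^2+\frac{r^2}H\Bigr)\le0.7.$$

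If $r<0$, then $e^2\le(2+\sqrt6)^2S$. If $r>0$, then $e_1$ and $e_2$ are both positive, and $(1-\theta)h=1+\alpha r(1-\theta)<3.2$. In either case, $e^2\le28S$.

Returning to sequences, define $Z\ge0$ by $Z^2=\sum_nS(r_n)$, and let $Y=\|r^2\|$. We have proved that

$$\|e(r)\|\le5.3\,Z,\qquad Y^2\le0.7\,Z^2,\qquad Y\le0.84\,Z.\tag{6.3}$$

### 6.2. Distant neighbors

Define $(A_jr)_n=r_n+\dots+r_{n+j-1}$. Then $\|A_j\|\le j$ on every space $\ell^p$, and

$$\sigma=kG(r)+\sum_{j\ge2}A_j^*\bigl[f(j+A_jr)-f(j)\bigr].\tag{6.4}$$

The sequence $d=A_2r$ measures the deviation of $r$ from an alternating pattern. Let $X=\|d\|$.

**Second neighbors.** Let $\phi(u)=f(2)-f(2+u)$. By convexity and (6.1), we have $0.013\le\phi(u)/u\le0.043$ for $-0.22\le u\le0.42$. Defining $W\ge0$ by $W^2=(\phi(d),d)$, we obtain

$$2\|\phi(d)\|\le0.415\,W,\qquad X^2\le77\,W^2,\qquad X\le8.78\,W.\tag{6.5}$$

**The linear part for $j\ge3$.** Let $\kappa_j=-f'(j)$, so that $0<\kappa_j\le6.9\,j^{-8}$. Let $\epsilon_j=1$ for odd $j$ and $\epsilon_j=0$ for even $j$. Then $\gamma=\sum_{j\ge3}\epsilon_j\kappa_j$. Define

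$$L=\sum_{j\ge3}\kappa_j(A_j^*A_j-\epsilon_j).$$

The Fourier symbol of $A_j^*A_j-\epsilon_j$ is

$$\frac{\sin^2(j\xi/2)}{\sin^2(\xi/2)}\quad(j\text{ even}),\qquad\frac{\sin((j+1)\xi/2)\,\sin((j-1)\xi/2)}{\sin^2(\xi/2)}\quad(j\text{ odd}).$$

Since $|\sin l\xi|\le l|\sin\xi|$ for positive integers $l$, its modulus is at most $\frac14j^2|1+e^{i\xi}|^2$. So the symbol of $L$ satisfies $|\hat L(\xi)|\le0.003\,|1+e^{i\xi}|^2$, and

$$|(Lr,r)|\le0.003\,X^2,\qquad\|Lr\|\le0.006\,X.\tag{6.6}$$

**Remark 1.** The squared frequency of a phonon with wave number $\xi$ is

$$4\sin^2(\xi/2)\bigl[C+f'(2)|1+e^{i\xi}|^2-\hat L(\xi)\bigr].$$

Since $f'(2)<-0.02$, the maximum is $4C$, and it is attained at $\xi=\pi$.

**The nonlinear part.** For $j\ge3$, let $N_j(u)=f(j+u)-f(j)+\kappa_ju$. Then (6.4) can be written as

$$Cz=-A_2^*\phi(d)-Lr+\sum_{j\ge3}A_j^*N_j(A_jr)+\gamma\bigl(G(r)-r\bigr).\tag{6.7}$$

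Consider the Taylor remainder of order $l$ of $(1+v)^{-p}$ at $v=0$. By its integral representation, the modulus of this remainder divided by $|v|^l$ decreases with $v$. So it suffices to evaluate it at $v=-0.11$. The remainders coming from the two terms of $f$ have opposite signs. Using (6.1), we find for $-0.11\le u/j\le0.21$ and $-0.11\le v\le0.21$ that

$$0\le N_j(u)\le40\,j^{-9}u^2,\qquad|G(v)-v|\le29\,v^2,\qquad v\bigl(G(v)-v\bigr)\le-\alpha v^3+126\,v^4.\tag{6.8}$$

In addition, since $f'''<0$ on the relevant interval,

$$uN_j(u)\le\tfrac12f''(j)\,u^3,\qquad0<\tfrac12f''(j)\le28\,j^{-9}.\tag{6.9}$$

Notice that $\|(A_jr)^2\|\le j^2Y$. So by (6.8) and (5.1), the last two terms in (6.7) have a combined norm of at most

$$(40\cdot0.00172+29\cdot0.0011)\,Y<0.101\,Y.$$

Together with (6.3), (6.5) and (6.6), this yields

$$C\|z\|\le0.47\,W+0.09\,Z.\tag{6.10}$$

In the inner product $(z,r)$, we need to take advantage of cancellations between neighboring cubic terms. For any $u\in\ell^2$,

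$$\Bigl|\sum_nu_n^3\Bigr|=\frac12\Bigl|\sum_n(u_n+u_{n+1})(u_n^2-u_nu_{n+1}+u_{n+1}^2)\Bigr|\le\frac32\|A_2u\|\,\|u^2\|.$$

For $u=A_jr$, the right hand side is at most $\frac32j^3XY$. Thus (6.8) and (6.9) imply that

$$\sum_{j\ge3}\bigl(N_j(A_jr),A_jr\bigr)\le0.0723\,XY,\qquad\gamma\bigl(G(r)-r,r\bigr)\le0.0172\,XY+0.14\,Y^2.$$

Taking the inner product of (6.7) with $r$, and using (6.6), (6.5) and (6.3), we arrive at

$$\begin{aligned}-C(z,r)&\ge W^2-0.003\,X^2-0.09\,XY-0.14\,Y^2\\&\ge0.76\,W^2-0.67\,WZ-0.1\,Z^2.\end{aligned}\tag{6.11}$$

### 6.3. Completion of the proof

Denote by $\Sigma$ the left hand side of (5.3). Summing (6.2) over $n$ gives

$$\Sigma\ge Z^2-(z,r)-\|z\|\,\|e(r)\|-5\|z\|^2.$$

We multiply by $C$ and insert (6.3), (6.10) and (6.11). The result is

$$\begin{aligned}C\Sigma&\ge6.11\,Z^2+0.76\,W^2-0.67\,WZ-0.1\,Z^2\\&\qquad-5.3\,Z\,(0.47\,W+0.09\,Z)-0.82\,(0.47\,W+0.09\,Z)^2\\&\ge5.5\,Z^2-3.3\,WZ+0.57\,W^2\ \ge\ 0.7\,Z^2\ \ge\ Y^2.\end{aligned}$$

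Since $C<7$ and $Y^2=\sum_nr_n^4$, this proves (5.3). **QED**
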